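# The Markov Degree of Homogeneous Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact test for a time-homogeneous Markov chain needs moves that connect all collections of trajectories with the same transition counts. Haws, Martín del Campo, Takemura and Yoshida conjectured that, with $S$ states, it suffices to change $S-1$ trajectories at a time, whatever their length $T$. We show that no function of $S$ suffices: six states already need moves of degree $2T-1$. We then determine how the degree grows. For fixed large $S$ it is $T^{\Theta(S)}$. For all large $S$ and $T$, its logarithm is $S(\min\{S,T\}+\log T)$ up to a factor $O(\log S)$. The main upper bound adapts a balancing technique from scheduling under scenarios and also holds for Gröbner bases.

## 1 Introduction

Take a collection of trajectories, each visiting $T$ states from a set of size $S$, and record how often each transition occurs at each time. Any two collections with the same record can be transformed into each other by repeatedly exchanging the tails of two trajectories that meet. This is the simplest case of the theorem that decomposable models have quadratic Markov bases [4].

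We study the time-homogeneous version, in which only the total number of transitions $i\to j$ is recorded. These totals, possibly together with the numbers of initial states, form the sufficient statistic of the *toric homogeneous Markov chain model* [15]. Its *Markov degree* is the least $k$ such that any two collections with the same statistic are connected by moves that change at most $k$ trajectories each.

**Markov bases.** Diaconis and Sturmfels [3] showed that such moves yield exact conditional tests, and that they correspond to generators of a toric ideal. Here the number of variables is exponential in $T$, while the number of parameters does not depend on $T$. The following conjecture predicts that the degree does not depend on $T$ either. It was made for the model without loops and without initial parameters.

**Conjecture 1** (Haws, Martín del Campo, Takemura and Yoshida [9]; see also [10]). *For $S\ge3$ and $T\ge4$, there is a Markov basis of degree at most $S-1$ and a Gröbner basis of degree at most $S$.*

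**Related work.** Takemura and Hara [15] found Markov bases for two states and for $T=3$. Hara and Takemura [8] treated two states without initial parameters. For three states in the setting of Conjecture 1, Haws et al. [9] proved that degree six suffices, and Norén [12] lowered this to the conjectured value two. We know of no progress on the conjecture for $S\ge4$. For fixed $S$, general estimates for toric ideals [14, Chapter 4] give the upper bound $T^{O(S^2)}$. Equations of homogeneous multistate models were recently studied by Gasbarra et al. [6].

Our main technique comes from Bosman et al. [1]. They show that unit-weight jobs under $K$ scenarios have an optimal schedule whose imbalance is bounded in terms of $K$ alone. They first balance two machines by cutting their jobs into irreducible balanced pieces, the elements of a Hilbert basis. They then equalize pairs of machines until a potential function stops decreasing. We follow this plan with trajectories as machines and cycles as jobs. Markov chains and toric ideals are not considered in [1].

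## 2 Preliminaries

Let $D$ be a digraph of permitted transitions on $S$ states, and put $L=T-1$. Unless another length is specified, a *walk* has exactly $L$ arcs. Cycles are simple and directed, and a loop counts as a cycle. A *table* is a multiset of walks.

The *statistic* $a(w)$ of a walk is its vector of arc counts. In the model with initial parameters, we append the indicator vector of the first state. The statistic of a table is the sum over its walks, and a *fiber* is the set of all tables with a given statistic. A *move of degree $k$* replaces $k$ walks of a table by $k$ walks with the same total statistic.

The four standard variants take $D$ to be complete, with or without loops, and come with or without initial parameters. We write $\mu(S,T)$ for the Markov degree. Statements about $\mu$ hold for all four variants unless we say otherwise.

A table $U$ corresponds to the monomial $p^U=\prod_{w\in U}p_w$. The toric ideal is spanned by the binomials $p^U-p^{U'}$ with $U,U'$ in a common fiber. It is generated in degree at most $k$ exactly when moves of degree at most $k$ connect every fiber [3]. Thus a lower bound on $\mu$ applies to every Gröbner basis.

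**Observation 2.** *All tables in the fiber of $U$ have the same number of walks and use only arcs that $U$ uses. Suppose that all walks of $U$ start at a state entered by none of these arcs and end at a state left by none of them. Then the same holds throughout the fiber, with or without initial parameters.*

Indeed, if $U$ has $d$ walks, the arcs leaving that first state are used $d$ times, and a walk can use such an arc only as its first arc. The argument for the last state is symmetric.

We use the Steinitz lemma in the following form. Combining it with the pigeonhole principle, as we do below, is standard in integer programming [5].

**Lemma 3** ([7]). *Let $K\subset\mathbb R^n$ be a convex body symmetric about the origin. Vectors in $K$ that sum to zero can be ordered so that all partial sums lie in $nK$.*

## 3 Our Contribution

In Section 4 we refute both parts of Conjecture 1, for six states and every $T\ge4$. The remaining sections determine the actual growth of the degree.

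**Theorem 4.** *There are constants $c,C>0$ such that, for all sufficiently large $S$ and $T$,*
$$
cS\bigl(\min\{S,T\}+\log T\bigr)\le\log\mu(S,T)\le CS\bigl(\min\{S\log S,T\}+\log T\bigr).
$$

The lower bound combines Theorems 6 and 7, and the upper bound combines Theorems 8 and 12. Table 1 shows the resulting picture.

| Range of $T$ | Lower bound on $\log\mu$ | Upper bound on $\log\mu$ |
|---|---|---|
| $T\le S$ | $\Omega(ST)$ | $O(ST)$ |
| $S<T<S^S$ | $\Omega(S^2+S\log T)$ | $O(S^2\log S)$ |
| $T\ge S^S$ | $\Omega(S\log T)$ | $O(S\log T)$ |

*Table 1. The Markov degree for large $S$ and $T$, in all four variants.*

Theorem 8 also identifies the source of the dependence on $T$. If $\tau$ states meet all cycles of $D$, the degree is $O(T^{2\tau-2})$ for fixed $S$. In particular, it is bounded independently of $T$ when a single state lies on every cycle. Section 4 shows that this can fail for $\tau=2$.

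Three of the proofs are given in the appendix.

## 4 Six States Already Need Unbounded Degree

**Theorem 5.** *Without initial parameters, $\mu(S,T)\ge2T-1$ for all $S\ge6$ and $T\ge3$, even if loops are forbidden.*

*Proof.* Use the states $a,m,1,2,3,4$ and the arcs
$$
a\to m,\qquad m\to1,2,3,4,\qquad 1\rightleftarrows2,\qquad 3\rightleftarrows4.
$$
Every walk ends in one of the pairs $P\in\{12,34\}$. For a table, let $\alpha_P,\beta_P,\gamma_P$ count the walks that end in $P$ and start at $a$, at $m$, and inside $P$, respectively. The statistic determines
$$
\alpha_{12}+\alpha_{34},\qquad \alpha_P+\beta_P,\qquad (L-2)\alpha_P+(L-1)\beta_P+L\gamma_P .
$$
It therefore also determines $L\gamma_P-\alpha_P$ and $\gamma_{12}+\gamma_{34}$. A move that increases $\gamma_{12}$ by $g\ge1$ must decrease $\beta_{12}$ and $\alpha_{34}$ by $Lg$ each, and $\gamma_{34}$ by $g$. Its degree is thus at least $2L+1$.

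It remains to find a fiber on which $\gamma_{12}$ is not constant. There are two walks of each of the three kinds ending in $P$. Let $A_P,B_P,C_P$ be the corresponding tables of two walks. Each of these uses the two arcs inside $P$ equally often. Consider
$$
C_{34}+L\,B_{12}+L\,A_{34}\qquad\text{and}\qquad C_{12}+L\,A_{12}+L\,B_{34}.
$$
Both tables use $a\to m$ exactly $2L$ times, each arc leaving $m$ exactly $L$ times, and each arc inside a pair exactly $L(L-1)$ times. Their values of $\gamma_{12}$ are $0$ and $2$. ∎

For $S=6$ and $T\ge4$ the bound is at least $7$, which contradicts both parts of Conjecture 1.

## 5 The Lower Bounds

### 5.1 Constant number of states

In Theorem 5, moving one long walk forces about $T$ small corrections. These corrections can themselves be made to move long walks, so the effect compounds.

**Theorem 6.** *If $k\ge1$, $S\ge6k+13$ and $T\ge9$, then $\mu(S,T)\ge4\lfloor(T-5)/2\rfloor^{k-1}$.*

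The proof is in Appendix 8.1. It uses a digraph whose cycles are met by $2k+2$ states, so the exponent in Theorem 8 has the right order in $\tau$ as well.

### 5.2 Any number of states

When $T$ is not enormous compared with $S$, a different construction is stronger.

**Theorem 7.** *There is $c>0$ such that $\mu(S,T)\ge2^{cS\min\{S,T\}}$ for all sufficiently large $S$ and $T$.*

We encode three-way arrays with fixed line sums by walks. De Loera and Onn [2] showed that Markov bases of such arrays can be arbitrarily complicated. We need a quantitative version, which we obtain by folding a long chain of doubling gadgets into a small array. Appendix 8.2 gives the details.

## 6 The Upper Bounds

### 6.1 Constant number of states

**Theorem 8.** *Let $D$ be a digraph on $S\ge2$ states, and let $F$ be a set of $\tau\ge1$ states that meets every cycle. With or without initial parameters, the toric ideal has a Gröbner basis of degree at most $S^{O(S^2)}T^{2\tau-2}$. In particular,*
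$$\mu(S,T)\le S^{O(S^2)}\,T^{2S-2}.$$

The statistics of walks can vary by about $T$ in roughly $S^2$ independent directions. We show that after balancing by quadratic moves, only $\tau-1$ such directions remain within a table.

A *decomposition* of a walk $w$ consists of:

- a *skeleton*, which is a walk with at most $S^2$ arcs and the same first state as $w$;
- for each $v\in F$, a multiset $\mathcal C_v$ of cycles through $v$, which is empty unless the skeleton visits $v$.

Together these must contain exactly the arcs of $w$, with multiplicity.

Decompositions of this kind are standard [11], and one always exists. Cut $w$ at the first visit to each state, and delete cycles from each of the at most $S$ pieces until it is a simple path. What remains has at most $S^2$ arcs and visits every state of $w$. Assign each deleted cycle to one of its states in $F$. Conversely, a skeleton and such multisets of total length $L$ give a walk: insert the cycles of $\mathcal C_v$ at a visit to $v$.

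Write $\chi(\mathcal C)$ for the arc-count vector of a multiset of cycles. Put $y_v=\chi(\mathcal C_v)$ and $k_v=\|y_v\|_1$. The *cost* of the decomposition is
$$
\sum_{v:\,k_v>0}\frac{\|y_v\|_2^2}{k_v}.
$$
Let $\omega(w)$ be the least cost of a decomposition of $w$, and fix one attaining it. A table is *equalized* if no move of degree two lowers the sum of $\omega$ over its walks.

The first lemma plays the role of the two-machine step in [1]. Our two machines have different prescribed loads, so we balance them proportionally.

**Lemma 9.** *Let $\mathcal A,\mathcal B$ be nonempty multisets of cycles, with arc-count vectors $y,y'$ and total lengths $k,k'$. Put $\lambda=k/(k+k')$. One can exchange submultisets of equal total length so that the new vector $\tilde y$ of $\mathcal A$ satisfies*
$$\|\tilde y-\lambda(y+y')\|_1\le4S^3 .$$

*Proof.* Consider the vectors $\xi\in[0,1]^{\mathcal A\sqcup\mathcal B}$ with
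$$
\sum_{C\in\mathcal B}\xi_C\chi(C)-\sum_{C\in\mathcal A}\xi_C\chi(C)=\lambda y'-(1-\lambda)y. \tag{1}
$$
One solution takes the value $1-\lambda$ on $\mathcal A$ and $\lambda$ on $\mathcal B$. There are at most $S^2$ equations, so a vertex solution has at most $S^2$ fractional coordinates. Let $\mathcal A'$ and $\mathcal B'$ consist of the cycles with $\xi_C=1$ in such a solution.

Then $\chi(\mathcal B')-\chi(\mathcal A')$ is within $\ell_1$-distance $S^3$ of the right side of (1). That right side has coordinate sum zero. Hence the total lengths of $\mathcal A'$ and $\mathcal B'$ differ by at most $S^3$.

Next we cut off balanced pieces, using a classical fact: two sequences of $S$ integers from $\{1,\dots,S\}$ have nonempty subsequences with equal sums. To see this, take the sequence with the smaller total. For each of its $S+1$ prefix sums, the first prefix sum of the other sequence that reaches it exceeds it by one of $0,\dots,S-1$. Two of these excesses agree, and subtracting gives the subsequences.

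While $\mathcal A'$ and $\mathcal B'$ both contain at least $S$ cycles, remove nonempty submultisets of equal total length from them. At the end, one remainder has length at most $S^2$, and the other has length at most $S^2+S^3$.

Now exchange all the removed cycles. The resulting change in $y$ is within $2S^3+2S^2\le4S^3$ of the right side of (1). Adding that right side to $y$ gives exactly $\lambda(y+y')$. ∎

The potential $\omega$ extends this balance from two walks to any number of walks.

**Lemma 10.** *For every equalized table there are nonnegative vectors $q_v$, $v\in F$, with $\|q_v\|_1=1$, such that the statistic of each of its walks is within $\ell_\infty$-distance $R=10S^4$ of $L\cdot\operatorname{conv}\{q_v:v\in F\}$.*

*Proof.* Fix $v\in F$ and choose a walk $w'$ of the table for which $k_v$ is largest. Denote its data at $v$ by $y',k'$, and set $q_v=y'/k'$. If $k'=0$, take any standard unit vector instead.

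Let $w$ be another walk of the table, with data $y,k$ at $v$ and $k>0$. With $Y=y+y'$ and $\lambda=k/(k+k')$, we have
$$
\frac{\|y\|_2^2}{k}+\frac{\|y'\|_2^2}{k'}
=\frac{\|Y\|_2^2}{k+k'}+\Bigl(\frac1k+\frac1{k'}\Bigr)\|y-\lambda Y\|_2^2. \tag{2}
$$
Both skeletons visit $v$. The exchange in Lemma 9 therefore gives two new walks with the same first states and the same total statistic. It preserves $Y$, $k$ and $k'$.

If $\|y-\lambda Y\|_2>4S^3$, the exchange lowers (2), and hence lowers the sum of $\omega$. This is impossible in an equalized table. Since $y-\lambda Y=(1-\lambda)(y-kq_v)$ and $\lambda\le1/2$, we obtain
$$
\|y-kq_v\|_2\le8S^3 .
$$
This inequality is trivial for $w'$ itself and when $k=0$.

Finally, fix $v_0\in F$ and compare $a(w)$ with the point
$$
\sum_{v\in F}k_vq_v+\Bigl(L-\sum_{v\in F}k_v\Bigr)q_{v_0}\in L\cdot\operatorname{conv}\{q_v:v\in F\}.
$$
The cycles contribute an error of at most $8S^3\tau$ in each coordinate. The skeleton, together with the first state, contributes at most $S^2$, and so does the last term. The total is at most $10S^4$. ∎

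Let $n\le2S^2$ be the number of coordinates of the statistic, and put
$$
B=(2nL+1)^{2\tau-2}(8nR+4\tau+1)^n .
$$
Then $B\le S^{O(S^2)}T^{2\tau-2}$.

**Lemma 11.** *Two equalized tables in the same fiber, with $d>B$ walks each, have nonempty proper subtables with equal statistics.*

*Proof.* Let the tables be $\{w_1,\dots,w_d\}$ and $\{w_1',\dots,w_d'\}$. Let $q_v$ and $q_v'$ be their vectors from Lemma 10. Their common average statistic $\bar a$ is within distance $R$ of both convex hulls. Consequently,
$$
a(w_i)-\bar a=\sum_{v\ne v_0}\theta_v(q_v-q_{v_0})+e,\qquad |\theta_v|\le L,\quad\|e\|_\infty\le2R,
$$
and the analogous statement holds for $w_i'$.

List the vectors $q_v-q_{v_0}$ and $q_v'-q_{v_0}'$, for $v\ne v_0$, as $r_1,\dots,r_{2\tau-2}$. Each has $\ell_\infty$-norm at most one. The integer vectors $z_i=a(w_i)-a(w_i')$ sum to zero and lie in
$$
K=\Bigl\{\sum_j\theta_jr_j+e:\ |\theta_j|\le L,\ \|e\|_\infty\le4R\Bigr\}.
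$$
By Lemma 3, we may order them so that all partial sums lie in $nK$.

Rounding the coefficients $\theta_j$ toward zero covers $nK$ by $(2nL+1)^{2\tau-2}$ cubes of radius $4nR+2\tau$. Thus $nK$ contains at most $B$ integer points. Among the partial sums with $0,\dots,d-1$ terms, two coincide. The indices between them define the required subtables. ∎

*Proof of Theorem 8.* Order monomials by degree, then by the sum of $\omega$, and then lexicographically. Call a monomial *standard* if it is not in the initial ideal. Every fiber contains exactly one table whose monomial is standard.

Let $p^U-p^{U'}$ belong to the reduced Gröbner basis, with leading term $p^U$ and degree $d\ge3$. All proper divisors of $p^U$ and all divisors of $p^{U'}$ are standard. In particular, every quadratic divisor is standard, so both tables are equalized.

If $d>B$, Lemma 11 gives $U=U_1+U_2$ and $U'=U_1'+U_2'$, where all four parts are nonempty and $U_i,U_i'$ lie in the same fiber. Their monomials are standard, so $U_i=U_i'$ for $i=1,2$. This contradicts $U\ne U'$. Hence $d\le B$. ∎

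### 6.2 Any number of states

For short walks it is better to keep track of the time at which each arc is used.

**Theorem 12.** *For all $S\ge2$ and $T\ge3$, we have $\mu(S,T)\le2^{6ST}$.*

The proof is in Appendix 8.3.

## 7 Conclusion and Open Problems

Conjecture 1 fails for every $S\ge6$, and for large $S$ the degree grows as a power of $T$ whose exponent is proportional to $S$. Our results do not decide the conjecture for $S=4$ and $S=5$.

Two quantitative gaps remain. For fixed $S$, the exponent of $T$ lies between $S/6-O(1)$ and $2S-2$. In the middle row of Table 1, the bounds differ by a factor of up to $O(\log S)$.

It would also be useful to know exactly which transition digraphs have Markov degree bounded in $T$. A state that meets every cycle is sufficient by Theorem 8. Norén's theorem shows that it is not necessary.

## 8 Appendix

In Sections 8.1 and 8.2 we construct a fiber that consists of exactly two tables with no common walk. The Markov degree is then at least their number of walks. Both constructions are loopless and satisfy Observation 2, so they apply to all four variants.

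### 8.1 Proof of Theorem 6

Put $\ell=\lfloor(T-5)/2\rfloor\ge2$, so that $L\in\{2\ell+4,2\ell+5\}$.

**The digraph.** A *reservoir* is a state with an attached 2-cycle whose other state has no further arcs. One traversal of this cycle is a *lap*. Take reservoirs $c_i^+$ and $c_i^-$ for $0\le i\le k$. They are distinct, except that $c_0^+=c_0^-$ and $c_k^+=c_k^-$.

Add a source $s$ and a sink $t$. The *left arms* are the following paths:

- $s\to c_i^\varepsilon$, for even $i$ and $\varepsilon\in\{+,-\}$;
- a *plain arm* $s\to p$;
- a *dump arm* $s\to u\to u'\to u''$, where $u$ is a further reservoir.

The *right arms* are the paths $c_i^\varepsilon\to t$ for odd $i$, together with reversed copies of the plain and dump arms. These copies use new states and end at $t$.

For $1\le i\le k$ and each sign $\varepsilon$, add a *junction* state $m_i^\varepsilon$ and join it to four arms:

- its *high* arm, which is the arm of $c_{i-1}^\varepsilon$;
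- its *low* arm, which is the arm of $c_i^\varepsilon$;
- the plain arm on the same side as its high arm;
- the dump arm on the same side as its low arm.

A left arm is joined by an arc from its last state to the junction. A right arm is joined by an arc from the junction to its first state. If $L$ is odd, prepend a new source with a single arc into $s$. Altogether there are at most $6k+13$ states.

A walk from source to sink visits exactly one junction and uses one arm on each side of it. It makes $\ell-1$ laps if it uses a dump arm, and $\ell$ laps otherwise.

**The fiber.** Put $n_i=\ell^{i-1}$. Consider tables of source-to-sink walks that use each of the four arcs at $m_i^\varepsilon$ exactly $n_i$ times. For some integer $x_i^\varepsilon\in[0,n_i]$, the walks through this junction are distributed as follows.

| Arms | Number of walks | Laps per walk |
|---|---|---|
| high and dump | $x_i^\varepsilon$ | $\ell-1$ |
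| plain and low | $x_i^\varepsilon$ | $\ell$ |
| high and low | $n_i-x_i^\varepsilon$ | $\ell$ |
| plain and dump | $n_i-x_i^\varepsilon$ | $\ell-1$ |

Call the table *greedy* if every walk that uses the high arm of its junction makes all its laps there. A greedy table is determined by the numbers $x_i^\varepsilon$. In it, the walks through $m_i^\varepsilon$ make
$$
\ell n_i-x_i^\varepsilon,\qquad \ell x_i^\varepsilon,\qquad(\ell-1)(n_i-x_i^\varepsilon) \tag{3}
$$
laps on the high, low and dump arms, respectively.

Let $U$ be the greedy table with $x_i^+=n_i$ and $x_i^-=0$ for all $i$. Define $U'$ by interchanging the signs. By (3), both tables make $\ell n_{i+1}$ laps at $c_i^\varepsilon$ for $0<i<k$. The numbers of laps at $c_0^\pm$, at $c_k^\pm$ and on the dump arms depend only on the sums $x_i^++x_i^-$. All other arc counts are determined by the counts at the junctions. Hence $U$ and $U'$ lie in the same fiber. They have no common walk.

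**There are no other tables.** By Observation 2, every table in this fiber has the form described above. Give weight $\ell^{k-i}$ to a lap at $c_i^\varepsilon$, and weight zero to a lap on a dump arm. The walks through $m_i^\varepsilon$ have total weight at most
$$
\ell^{k-i+1}(\ell n_i-x_i^\varepsilon)+\ell^{k-i}\cdot\ell x_i^\varepsilon=\ell^{k-i+2}n_i .
$$
Equality holds at all junctions exactly when the table is greedy. The total weight is constant on the fiber, and $U$ is greedy. Thus every table in the fiber is greedy.

Comparing lap counts with those of $U$ by means of (3) gives
$$
x_1^++x_1^-=1,\qquad x_{i+1}^\varepsilon=\ell x_i^\varepsilon\quad(0<i<k).
$$
So the fiber is $\{U,U'\}$. Each table has $4\sum_i n_i\ge4\ell^{k-1}$ walks. ∎

### 8.2 Proof of Theorem 7

We use two familiar devices. One is the mapping telescope of the degree-two map of a circle. The other is a quadratic function that isolates a diagonal in a three-way array, as in [13].

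**Step 1: a doubling chain.** For $N\ge1$, take the graph with vertices $(i,x)$, where $0\le i\le N$ and $x\in\mathbb Z_3$. Its *ring edges* join $(i,x)$ to $(i,x+1)$. Its *spokes* join $(i+1,x)$ to $(i,2x)$.

Its *faces* are the two triangles formed by rings $0$ and $N$, oriented by increasing $x$, and the oriented pentagons
$$
P_{i,x}=\bigl((i+1,x),(i+1,x+1),(i,2x+2),(i,2x+1),(i,2x)\bigr),\qquad0\le i<N.
$$
A *flag* is a pairwise incident triple consisting of a vertex, an edge and a face. The *margins* of an integer weighting of the flags are its sums over the flags that contain a given incident pair.

Suppose that all margins vanish. Each vertex–face pair and each edge–face pair lies in two flags. So every face $f$ has a coefficient $\lambda_f$ such that the flag $(v,e,f)$ has weight $\lambda_f$ if $f$ traverses $e$ toward $v$, and weight $-\lambda_f$ otherwise.

The vertex–edge margins then vanish exactly when the oriented faces, taken with these coefficients, cancel on every edge. Cancellation on the spokes says that $P_{i,0},P_{i,1},P_{i,2}$ have a common coefficient $\lambda_i$. Cancellation on the inner rings says that $\lambda_{i-1}=2\lambda_i$. The two triangles must have coefficients $2\lambda_0$ and $-\lambda_{N-1}$.

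Thus the weightings with zero margins are the integer multiples of a single weighting $g$, which has entries of absolute values $1$ and $2^N$. Let $g^+$ and $g^-$ be its positive and negative parts. They have the same margins, and no other nonnegative integer weighting has these margins.

**Step 2: folding the chain.** Let $A\ge6$, and let $H$ be a positive multiple of six. Consider the lattice path that runs through the rows at heights $0,6,\dots,H$ of $[0,A]\times[0,H]$ in alternating directions, moving up between them at the ends. Write its points as
$$\gamma(i)=(\alpha(i),\beta(i)),\qquad 0\le i\le N.$$
Then $N\ge AH/6$, and we use this value of $N$ in Step 1. Two points at $\ell_\infty$-distance at most five lie on the same straight segment of the path or on adjoining segments. Hence
$$
\|\gamma(i)-\gamma(j)\|_\infty\le5\quad\Longrightarrow\quad|i-j|\le10. \tag{4}
$$

We call vertices, edges and faces the three *kinds* of objects. Assign *level* $i$ to the vertices and edges of ring $i$, to its triangle if it has one, to the spokes between rings $i$ and $i+1$, and to the pentagons $P_{i,x}$. Incident objects have levels differing by at most one.

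A level contains at most six objects of each kind. Number them, and *label* each object by this number and its level modulo $12$. Also give each object of level $i$ a *coordinate*:

| Object | Coordinate |
|---|---|
| vertex | $\alpha(i)$ |
| face | $\beta(i)$ |
| ring edge | $\alpha(i)+\beta(i)$ |
| spoke | $\max\{\alpha(i),\alpha(i+1)\}+\beta(i)$ |

The *image* of an object consists of its kind, coordinate and label. Consider a triple of images with vertex coordinate $a$, face coordinate $b$ and edge coordinate $c$. Its *offset* is $c-a-b$.

The image of every flag has offset zero or one. For a ring edge of level $i$, the offset is zero or $\beta(i)-\beta(i-1)$. For a spoke, it is the larger of $\alpha(i),\alpha(i+1)$ minus one of these two numbers.

*Claim.* Distinct incident pairs have distinct images. Moreover, suppose that a triple of images has offset zero or one, and that each of its three pairs is the image of an incident pair. Then the triple is the image of a flag.

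*Proof.* Assign a *location* to a pair of images: $(a,b)$ for a vertex and a face, $(a,c-a)$ for a vertex and an edge, and $(c-b,b)$ for an edge and a face.

Take an incident pair whose smaller level is $j$. Each of its coordinates is within one of the corresponding value $\alpha(j)$, $\beta(j)$ or $\alpha(j)+\beta(j)$. Its location is therefore within distance two of $\gamma(j)$.

Pairs with the same image have the same location. The three pairs in a triple of offset zero or one have locations within distance one of each other. In either case, (4) shows that all the objects involved lie in $12$ consecutive levels. In such a range, kind and label determine the object. Both assertions follow. ∎

Now view $g^+$ and $g^-$ as weightings of triples of images, with margins given by sums over pairs of images. By the claim, their margins still agree. The function
$$
Q=(c-a-b)(c-a-b-1)
$$
is nonnegative on all triples and vanishes exactly at offsets zero and one. It is a sum of functions of two coordinates, so its weighted total is determined by the margins. For $g^+$ this total is zero.

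Any nonnegative integer weighting with the same margins is therefore supported on triples of offset zero or one. Each pair in such a triple has positive margin, so it is the image of an incident pair. By the claim and Step 1, the weighting is $g^+$ or $g^-$.

**Step 3: encoding triples by walks.** Number the face images $1,\dots,r$, where $2\le r\le72(H+1)$. Take the vertex images and edge images as states. Add two directed paths
$$
s_0\to s_1\to\dots\to s_r,\qquad z_1\to\dots\to z_r .
$$
For $1\le j\le r$, every vertex image $u$ and every edge image $e$, add the arcs $s_j\to u$, $u\to e$ and $e\to z_j$.

Attach a new cycle of length $r$ at $z_r$. From the state $h$ steps after $z_r$ on this cycle, add an arc to a sink $t$. Here $0\le h<r$ and $h\equiv L-4\pmod r$. Assume that $L\ge r+4$.

A walk from $s_0$ to $t$ that leaves the first path at $s_j$ and enters the second at $z_{j'}$ has length
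$$
r+4+h+(j-j')+r\nu
$$
for some integer $\nu\ge0$. Length $L$ forces $j=j'$. Conversely, each triple $(j,u,e)$ gives exactly one such walk of length $L$.

The arc counts of a table of these walks determine the margins of the corresponding weighting, and are determined by them. By Observation 2, the tables corresponding to $g^+$ and $g^-$ form an entire fiber. They have no common walk, and each has at least $2^N$ walks.

The construction uses $O(A+H)$ states and needs only $T\ge72(H+1)+5$. For large $S$ and $T$, we can therefore choose $A=\Omega(S)$ and $H=\Omega(\min\{S,T\})$. Then $N=\Omega(S\min\{S,T\})$. ∎

### 8.3 Proof of Theorem 12

The *flow* of a table is the vector $f$ for which $f(e,t)$ counts the walks whose $t$-th arc is $e$. It satisfies the balance equations
$$
\sum_{e\text{ into }v}f(e,t)=\sum_{e\text{ out of }v}f(e,t+1)\qquad(1\le t<L).
$$
Conversely, every nonnegative integer solution of these equations is the flow of a table.

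Let $M$ be the linear map that records the defects in these equations and, in the model with initial parameters, the initial counts. It has $n\le SL$ coordinates. It sends each standard unit vector to a vector of $\ell_1$-norm at most two.

Let $f\ne f'$ be the flows of two tables $U,U'$ in one fiber. Each arc has the same total count in both. We can therefore write $f'-f$, without cancellation, as a sum of *shifts*, each of which moves one use of an arc to another time. The images of these shifts under $M$ have $\ell_1$-norm at most four and sum to zero.

Choose a minimal nonempty family of these shifts whose images sum to zero. Let $\kappa$ be its size and $g$ its sum. Order the images by Lemma 3. By minimality, the partial sums with $0,\dots,\kappa-1$ terms are distinct. They are integer points of the $\ell_1$-ball of radius $4n$, so
$$
\kappa\le2^n\binom{5n}{n}\le2^{6ST}.
$$

The negative part of $g$ is at most $f$ and has total $\kappa$. Hence there are at most $\kappa$ walks of $U$ whose flow $f_0$ satisfies $f_0+g\ge0$. The vector $f_0+g$ is the flow of a table with the same statistic as these walks. Replacing them by that table is a move of degree at most $\kappa$, and it lowers $\|f-f'\|_1$. Repeating this, we reach $f=f'$.

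Finally, tables with the same flow are connected by quadratic moves. Fix a walk $w$ of $U'$. Some walk of $U$ has the same first arc. Suppose that a walk of $U$ agrees with $w$ in its first $t$ arcs but not in the next. Another walk of $U$ uses the next arc of $w$ at time $t+1$, and exchanging the two tails extends the agreement. Eventually $w$ belongs to both tables. Delete it from both and continue by induction. ∎
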